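\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{natbib}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\head}[1]{\smallskip\noindent\textbf{#1}}

\begin{document}

\title[Any Ambiguity Will Do]{Any Ambiguity Will Do:\\
Implementation in Perfect Compromise Equilibrium}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize what a mechanism designer can achieve when agents hold multiple priors and play a perfect compromise equilibrium. We consider finite environments in which types can be distinguished and agents can be rewarded. A social choice function is virtually implementable, in all equilibria of a finite mechanism, if and only if it is incentive compatible for those types that hold a single prior. A type with two or more priors imposes no incentive constraint, however close these priors are. So when all types are ambiguous, every social choice function is implementable, even without transfers. To overcome an incentive constraint, the number of moves must grow at least in inverse proportion to the ambiguity. We apply the result to public good provision, bilateral trade, and voting.

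\bigskip
\noindent\emph{JEL Classification:} C72, D81, D82
\end{abstract}

\maketitle

\section{Introduction}

Private information limits what institutions can achieve. A citizen may understate her value of a public good. A seller may exaggerate her cost. A voter may misreport her ranking. In Bayesian mechanism design these limits are summarized by incentive compatibility. Whatever game is played, no type can prefer the outcome intended for another type.

This condition presumes that each agent has a single prior. \citet{SZ} propose a solution concept that does not, called {\it perfect compromise equilibrium} (PCE). An agent holds a set of priors and updates each of them by Bayes' rule. Whenever she moves, she takes an action whose largest loss across these beliefs is smallest, correctly anticipating all later moves. With single priors this is perfect Bayesian equilibrium. Schlag and Zapechelnyuk use PCE to compare three ways of financing a public good, and they ask what the best design would be. Behind this lies a general question. Which outcomes can a designer achieve if she is free to choose the game? What takes the place of incentive compatibility?

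In this paper we show that nothing takes its place. Call a type {\it Bayesian} if she has one prior about the types of the others, and {\it ambiguous} if she has more than one. Under two mild assumptions on a finite environment, a social choice function is implementable if and only if it is incentive compatible for the Bayesian types. In particular, if all types are ambiguous, then every social choice function is implementable. Two priors per type are enough, and they may be arbitrarily close to each other.

Implementation is virtual and full. This means that, for each $\eps>0$, there is a finite mechanism in which {\it every} PCE is within $\eps$ of the desired outcome in {\it every} state. Values may be interdependent. Actions may be mixed or pure. The mechanism contains no ambiguous devices, and ambiguous types can be handled without money.

The idea is as follows. An agent is asked for her type many times, so that each answer matters very little. She also faces a small bet on the types of the others, and this bet changes with every lie. A Bayesian agent could be deterred in this way only if each lie made the bet worse, so the total penalty would have to be as large as the total gain from lying. Compromises are different, because they can run in a cycle. We design bets such that each further lie is a bad compromise, although the bets never become large.

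Such mechanisms have to be long. We show that a mechanism with $T$ moves can violate incentive compatibility only by an amount of order $T$ times the distance between the priors. So a small amount of ambiguity has a small effect on incentive compatibility in any given game, and yet it removes this constraint from the design of games.

We consider three examples. A public good can be provided efficiently with a balanced budget. A buyer and a seller can realize all gains from trade without a subsidy. Any voting rule can be implemented. These results can be read as good news for design. They can also be read as a warning about PCE. An agent who makes the best compromise at every move can be led to follow a plan that is bad under all of her priors.

\vspace{6pt}
\noindent\textbf{Related Literature.} Our mechanism builds on \citet{AMa,AMb}. From them we take the repeated reports, the small lottery that elicits preferences, and the treatment of Bayesian types. Their implementation result under incomplete information requires incentive compatibility of all types. The use of backward induction with a penalty on the last lie goes back to \citet{GP}, who assume complete information. Bets on the reports of others are due to \citet{CM}. What is new here is a way to dispense with incentive compatibility while the stakes remain small.

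Mechanisms for agents who minimize maximum regret are studied by \citet{LR}, \citet{HB}, and \citet{RS}. In these papers an agent makes a single choice. It is known that choices based on regret can be cyclic \citep{LS} and dynamically inconsistent \citep{Hayashi,HL}. We know of no earlier characterization of what can be implemented in PCE.

With maximin agents, \citet{BD} show that a dynamic mechanism can extract almost all surplus from buyers who face little ambiguity. \citet{BR} characterize partial implementation by ambiguous communication devices. \citet{Wolitzky} studies bilateral trade, and \citet{GY} study full implementation. The characterizations in the last three papers retain a version of incentive compatibility.

Closest in spirit are recent papers in which extensive forms relax the incentive constraints of sophisticated agents. \citet{OS} use frames and decoys. \citet{RMS} and \citet{AZZ} show that dynamic mechanisms can eliminate information rents when agents violate expected utility over objective lotteries. The latter paper also shows that the effect vanishes near risk neutrality if the number of stages is bounded, which parallels our Proposition \ref{p:short}. These results do not apply to our agents, who maximize expected utility over objective lotteries. Our agents depart from the standard model only in their beliefs about each other. So the designer must elicit the very information on which her bets are based, and must do so in every equilibrium.

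Section \ref{s:main} presents the model and the characterization, and explains the idea in a special case. Section \ref{s:examples} contains the examples and Section \ref{s:concl} concludes. The proofs are collected in Appendix A.

\section{Implementation}\label{s:main}

\subsection{Formal Setting}
There are $n\ge2$ agents and a finite set $X$ of alternatives. Agent $i$ privately knows her type $\theta_i$, which belongs to a finite set $\Theta_i$. A {\it state} is a profile $\theta\in\Theta=\Theta_1\times\dots\times\Theta_n$. Agent $i$'s payoff is $u_i(x,\theta)\in[0,1]$, and lotteries are evaluated by their expected payoffs. Values are {\it private} if $u_i$ does not depend on $\theta_{-i}$. We write $\|\cdot\|$ for the total variation distance.

Type $\theta_i$ holds a nonempty finite set of priors $\Pi_i(\theta_i)\subset\Delta(\Theta_{-i})$. She is {\it Bayesian} if this set has one element, and {\it ambiguous} otherwise. An important case is {\it genuine ambiguity}, where the set consists of all degenerate priors.

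A {\it mechanism} is a finite game tree with perfect recall that has a lottery over $X$ at each terminal node. It may include chance moves with known probabilities. Agents learn their types and then play the mechanism. So an information set $\phi$ of agent $i$ specifies her type $\theta_i$ and what she has observed. A strategy profile $s$ assigns a mixed action $s_\phi$ to each $\phi$. A belief system assigns to each $\phi$ and each $\pi\in\Pi_i(\theta_i)$ a distribution $b_\phi(\pi)$ over the types of the others and the nodes in $\phi$. It is {\it consistent} with $s$ if $b_\phi(\pi)$ is obtained by Bayes' rule from $\pi$, the strategies of the others, and the agent's own past actions, whenever these give $\phi$ a positive probability.

Let $\bar u_i(s'_\phi|\phi,b)$ be the expected payoff from action $s'_\phi$ at $\phi$ under belief $b$, when play follows $s$ at all other information sets, including the agent's own. The {\it maximum loss} of $s'_\phi$ is
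\[
l(s'_\phi|\phi)=\max_{\pi\in\Pi_i(\theta_i)}\Big(\max_{s''_\phi}\bar u_i(s''_\phi|\phi,b_\phi(\pi))-\bar u_i(s'_\phi|\phi,b_\phi(\pi))\Big).
\]
A {\it best compromise} is an action that minimizes the maximum loss.

\begin{definition}
A {\it perfect compromise equilibrium} (PCE) is a strategy profile with a consistent belief system such that $s_\phi$ is a best compromise at every $\phi$.
\end{definition}

Following \citet{SZ}, we also consider the version {\it with pure actions}, where agents choose only among pure actions.

\begin{remark}
This is the definition of \citet{SZ}, applied after agents have learned their types, with one addition. An agent continues to use Bayes' rule after her own deviation. This is the usual requirement that she does not learn about others from her own moves. It holds whenever beliefs are limits of those generated by fully mixed strategies.
\end{remark}

A {\it social choice function} is a map $f:\Theta\to\Delta(X)$.

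\begin{definition}
A social choice function $f$ is {\it implementable} if for each $\eps>0$ there is a mechanism that has a PCE, and in which every PCE yields in every state $\theta$ a lottery within distance $\eps$ of $f(\theta)$.
\end{definition}

We say that $f$ is {\it incentive compatible} for a Bayesian type $\theta_i$ with prior $\pi$ if
\[
\sum_{\theta_{-i}}\pi(\theta_{-i})\big(u_i(f(\theta),\theta)-u_i(f(\theta_i',\theta_{-i}),\theta)\big)\ge0\quad\text{for all }\theta_i'\in\Theta_i.
\]

We make two assumptions. The first says that each agent can be rewarded, and that a reward for one Bayesian type does not benefit another.

\begin{assumption}\label{a:reward}
For each $i$ and $\theta$ there are lotteries $x_i^+(\theta)$ and $x_i^-(\theta)$ such that in state $\theta$ agent $i$ strictly prefers $x_i^+(\theta)$ to $x_i^-(\theta)$ and, if $\theta_i$ is Bayesian, every other agent with a Bayesian type weakly prefers $x_i^-(\theta)$ to $x_i^+(\theta)$.
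\end{assumption}

The second says that types can be told apart. For a real function $D$ on a set of priors let
\[
m(D)=\max_\pi D(\pi)+\min_\pi D(\pi).
\]
Given two lotteries $y$ and $y'$, let $D(\pi)$ be the expected payoff of type $\theta_i$ from $y$ minus that from $y'$ under $\pi$. Then $y$ is her unique pure best compromise between the two if and only if $m(D)>0$. In this case we say that she {\it picks} $y$.

\begin{assumption}\label{a:dist}
For each agent there is a nonempty finite list of pairs of lotteries, called {\it questions}, such that each of her types picks one lottery from each pair, and no two of her types make the same picks.
\end{assumption}

We now state the main result.

\begin{theorem}\label{t:main}
Under Assumptions \ref{a:reward} and \ref{a:dist}, a social choice function is implementable if and only if it is incentive compatible for every Bayesian type. The same holds with pure actions.
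\end{theorem}
The proof is in Appendix \ref{s:pt}.

\subsection{Discussion}
We comment on the scope of the theorem.

\head{The Assumptions.} When all types are ambiguous, Assumption \ref{a:reward} only says that no agent is ever indifferent between all alternatives. Its second part concerns Bayesian types and holds, for instance, if small fines are available. A condition of this kind is needed in the Bayesian theory \citep{KS}.

Assumption \ref{a:dist} is the counterpart of type diversity in \citet{SV}. With private values it holds if no type is indifferent between all alternatives and different types have different preferences over lotteries. With interdependent values it holds for generic payoffs if there are at least three alternatives. Both claims are verified in Appendix \ref{s:pa}. We thus obtain the following.

\begin{corollary}\label{c:all}
Suppose that all types are ambiguous. Then every social choice function is implementable in each of the following cases.

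(i) Values are private, no type is indifferent between all alternatives, and different types of an agent have different preferences over lotteries.

(ii) There are at least three alternatives and payoffs are generic.
\end{corollary}

\head{Short Mechanisms.} Theorem \ref{t:main} displays a discontinuity. The incentive constraints of a type disappear as soon as she entertains a second prior. Continuity is restored if the length of the mechanism is bounded.

\begin{proposition}\label{p:short}
Suppose that agent $i$ moves at most $T$ times along any path of a mechanism. Let $\hat f(\theta)$ be the outcome of a PCE, with mixed or with pure actions. Then for all $\theta_i,\theta_i'\in\Theta_i$ and all $\pi\in\Pi_i(\theta_i)$,
\[
\sum_{\theta_{-i}}\pi(\theta_{-i})\big(u_i(\hat f(\theta_i',\theta_{-i}),\theta)-u_i(\hat f(\theta),\theta)\big)\le 4T\sum_{\pi'\in\Pi_i(\theta_i)}\|\pi-\pi'\|.
\]
\end{proposition}
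The proof is in Appendix \ref{s:ps}.

\head{Moves and Plans.} Theorem \ref{t:main} applies even if a type would be much better off, under each of her priors, by imitating another type. She does not imitate because this takes many moves. She correctly expects to tell the truth at her later moves. Given this, telling the truth now is her best compromise. Note that she is never fooled about her own behavior or that of others.

\subsection{Example}\label{s:parity}
We explain the idea in a special case, where the mechanism is simple and implementation is exact.

\begin{proposition}\label{p:exact}
Suppose that values are private, all types are ambiguous, actions are pure, and Assumptions \ref{a:reward} and \ref{a:dist} hold. Let $f(\theta)$ have full support for each $\theta$. Then there is a mechanism that has a PCE, and in which every PCE yields exactly $f$. In this mechanism each agent observes only her own moves.
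\end{proposition}
The proof is in Appendix \ref{s:pe}.

We use two devices. First, let $q_i(\theta_i)$ be the uniform mixture of the lotteries that $\theta_i$ picks in her questions. With private values, each type strictly prefers her own mixture to that of any other type.

Second, by mixing the two lotteries in Assumption \ref{a:reward}, we may assume that agent $i$'s payoff difference between them is the same number $2w>0$ for all $i$ and $\theta$. Her {\it prize} at $\theta$ with {\it score} $z\in[-1,1]$ is the lottery
\begin{equation}\label{e:prize}
\tfrac{1+z}2\,x_i^+(\theta)+\tfrac{1-z}2\,x_i^-(\theta).
\end{equation}
In state $\theta$ it is worth $wz$ plus a constant to her.

Each agent privately makes $K$ statements, one after another. A statement consists of a type and a sign, $+1$ or $-1$. She then makes a final report of her type. With high probability, the outcome is determined by the types stated in a randomly chosen round. With a small probability, the outcome is $q_i$ evaluated at the final report of a random agent $i$. With a much smaller probability, it is the prize of a random agent. So final reports are truthful by dominance. They tell the designer which of the statements were lies, and they allow her to settle bets on the state.

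Since the agent's type is ambiguous, there is a function $\xi$ of the others' types whose expectation ranges from $-1$ to $1$ over her priors. Under genuine ambiguity, we can take $\xi=1$ on some event and $\xi=-1$ on its complement. Her score is a small multiple of the following bet. The bet pays $0$ if she has told an even number of lies. It pays $\frac12+e\xi$ if she has told an odd number of lies, where $e$ is the sign attached to the last of them.

Consider an agent who expects her later statements to be truthful. Let $t\in[-1,1]$ be the expectation of $\xi$ under one of her priors. In units of the bet, she faces the following choice.

\begin{center}
\smallskip
\begin{tabular}{c|cc|cc}
&\multicolumn{2}{c|}{expected bet}&\multicolumn{2}{c}{maximum loss}\\
lies so far&truth&lie&truth&lie\\\hline
even&$0$&$\frac12+t$ or $\frac12-t$&$3/2$&$2$\\[2pt]
odd&$\frac12+et$&$0$&$1/2$&$3/2$
\end{tabular}
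\smallskip
\end{center}

After an even number of lies, a further lie forces her to take one side of a bet, and she may regret not having taken the other side. After an odd number of lies, a further lie cancels a bet whose upside exceeds its downside. In both cases the truth is the best compromise. The margin does not depend on $K$, while the direct gain from one lie is at most $1/K$. So for large $K$ she always tells the truth.

This construction fails with mixed actions, as the agent can then hedge between the two signs. The proof of Theorem \ref{t:main} uses two further ideas. First, every choice is made binary and is decided by a majority of many votes of the same agent. She randomizes in each vote, but the majority almost surely agrees with her pure best compromise. This creates a new difficulty. In binary choices, an agent with two priors behaves like a Bayesian who holds their average, so there is no cycle to exploit.

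Second, the designer creates a cycle over time. After each choice the agent sees a signal $\sigma\in\{-1,1\}$ that is very slightly correlated with $\xi$. Her last lie is penalized by a small multiple of $\xi\sigma$, where $\sigma$ is the signal that follows this lie. Before $\sigma$ is seen, the expected penalty is positive on average over the two extreme priors. After $\sigma$ is seen, this average is zero, provided that $\xi$ is suitably normalized. So each lie looks costly when it is contemplated, and removing the penalty on the previous lie is worth nothing.

\section{Examples}\label{s:examples}

We apply Corollary \ref{c:all} to three familiar problems. Payoffs can be rescaled to $[0,1]$ without affecting behavior.

\subsection{Public Good Provision}
A public good costs $c>0$. Each agent $i$ has a private value $v_i\ge0$ from a finite set. Her payoff is $v_i-p_i$ if the good is provided and she pays $p_i$, and it is zero if the good is not provided. \citet{SZ} study this problem with an interval of values. Their agents make simultaneous contributions, and any excess is refunded according to some rule. The best of their three rules has a worst-case welfare loss of $\frac{n-1}nc$.

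Let $f$ provide the good if and only if $\sum_jv_j\ge c$, and charge $p_i=cv_i/\sum_jv_j$. Let $X$ consist of no provision, the outcomes of $f$, and the outcomes in which the good is provided and a single agent pays $c$. Each agent has alternatives with payoffs $0$, $v_i$, and $v_i-c$. So different values give different preferences, and Corollary \ref{c:all}(i) applies.

Thus, if all types are ambiguous, then for each $\eps>0$ there is a mechanism with the following properties. The budget is balanced after every history. In every PCE and for every profile of values, with probability at least $1-\eps$ the decision is efficient and nobody pays more than her value. So, on any finite grid of values, the worst-case expected welfare loss can be made arbitrarily small once we look beyond refund rules. Under genuine ambiguity the designer needs no probabilistic information to do so.

\subsection{Bilateral Trade}
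A seller's cost is $0$ or $8$, and a buyer's value is $2$ or $10$. Suppose first that each trader is Bayesian and regards the other's two types as equally likely. Then efficient trade is incompatible with voluntary participation and a balanced budget, for the reason identified by \citet{MS}. The low-cost seller can imitate the high-cost seller, so she must obtain at least $4$. The same holds for the high-value buyer. Hence the traders' total expected payoff must be at least $4$. But the expected gains from trade are only $3.5$.

Now suppose that each trader is unsure whether the other's high type has probability $\frac12$ or $\frac12+\delta$, where $0<\delta<\frac12$. Let $f$ prescribe trade whenever it is efficient, at the price halfway between cost and value. Let $X$ consist of no trade and trade at prices $1$, $5$, and $9$. By Corollary \ref{c:all}(i), $f$ is implementable. For small $\eps$, each type obtains a positive expected payoff under each prior, so everyone is willing to participate.

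Proposition \ref{p:short} shows what this requires. Under the uniform prior, the low-cost seller obtains $3$ from $f$ and would obtain $4.5$ by imitation. Her payoffs lie in $[0,9]$. So any mechanism that comes within $\eps$ of $f$ must let her move at least $(\frac16-2\eps)/(4\delta)$ times along some path.

\subsection{Voting}
A committee chooses among finitely many candidates, and there is no money. A member's type is a strict ranking, represented by a given utility function. With at least three candidates, no nondictatorial rule that can elect each of them is strategy-proof \citep{Gibbard,Satterthwaite}. However, if all types are ambiguous, then every rule is implementable in PCE, including the Borda rule and every Condorcet rule. So is the rule that always elects the candidate whom the first member likes least. The designer's power does not depend on her goal being benign.

\section{Conclusion}\label{s:concl}

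We have characterized the social choice functions that can be implemented when agents make best compromises. The only incentive constraints are those of types who hold a single prior.

Our result has limits. Types and sets of priors are finite, and the designer knows which set of priors belongs to which type. The mechanism is long, and it relies on agents who reason through it. We do not propose it for practical use. Its role is to show that any impossibility result for ambiguous types in PCE must rest on a restriction of the environment or of the mechanisms allowed.

This suggests two directions. One is to study design with a bounded number of moves, where Proposition \ref{p:short} provides a first bound. The other is to study agents who seek compromises over entire plans. The two notions of compromise agree in static games and for Bayesian agents. Our theorem shows how far apart they can be otherwise.

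\section*{Appendix A. Proofs.}
\renewcommand{\thesection}{A}
\setcounter{subsection}{0}

\subsection{Proof of Theorem \ref{t:main}}\label{s:pt}
Necessity follows from Proposition \ref{p:short}, which is proved independently below. For a Bayesian type its bound is zero. So an implementable $f$ violates her incentive constraints by at most $2\eps$ for every $\eps>0$.

For sufficiency, let $f$ be incentive compatible for all Bayesian types. Fix $\eps\in(0,1)$ and let $\alpha=\eps/8$. We treat mixed and pure actions together. We repeatedly use the inequality $|m(D)-m(D')|\le2\max_\pi|D(\pi)-D'(\pi)|$.

\head{Step 1. Preliminaries.}
By repeating questions, we may assume that each agent has $M$ of them. Label the two lotteries in each question by $0$ and $1$. A {\it report} of agent $i$ is a string $r_i\in\{0,1\}^M$. Let $a_i(\theta_i)$ be the report that lists the picks of $\theta_i$. By Assumption \ref{a:dist} there is a decoding map $d_i:\{0,1\}^M\to\Theta_i$ with $d_i(a_i(\theta_i))=\theta_i$. For a profile of reports $r$, let $q(r)$ be the lottery obtained by drawing an agent and a question uniformly and using the lottery that her report indicates. Let
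\[
g(r)=(1-\alpha)f(d(r))+\alpha q(r).
\]

For each $i$ choose $\zeta_i:\Theta_{-i}\to[0,1]$ such that different priors of the same type give it different means. This only requires avoiding finitely many hyperplanes. For an ambiguous type, let $\pi^+$ and $\pi^-$ be her priors with the highest and the lowest mean.

Given $\rho>0$, a {\it tilt} is a function $\lambda:\Theta_{-i}\to[1-2\rho,1+2\rho]$. Let $\pi^\lambda$ be the distribution proportional to $\lambda\pi$. There exist $\rho\in(0,\frac16)$ and $\kappa\in(0,1)$ such that the following hold for every type $\theta_i$ and every tilt $\lambda$.

\smallskip
(T1) In each question, if $D(\pi)$ is the expected gain under $\pi^\lambda$ from the lottery that $\theta_i$ picks over the other lottery, then $m(D)\ge\kappa$.

(T2) If $\theta_i$ is ambiguous, let $\bar\zeta^{\,\pm}$ be the mean of $\zeta_i$ under $(\pi^\pm)^\lambda$. Then $\bar\zeta^{\,+}-\bar\zeta^{\,-}\ge\kappa$. Moreover, the function
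\[
\xi_\lambda=\frac{2\zeta_i-\bar\zeta^{\,+}-\bar\zeta^{\,-}}{\bar\zeta^{\,+}-\bar\zeta^{\,-}},
\]
which has mean $\pm1$ under $(\pi^\pm)^\lambda$, has its mean in $[-1+\kappa,1-\kappa]$ under $\pi^\lambda$ for each of her other priors $\pi$.

(T3) If $\theta_i$ is Bayesian with prior $\pi$, and $r_i\ne a_i(\theta_i)$, then
\[
G(\theta_{-i})=u_i(g(a(\theta)),\theta)-u_i(g(r_i,a_{-i}(\theta_{-i})),\theta)
\]
has mean at least $\kappa$ under $\pi^\lambda$.

\smallskip\noindent
Indeed, for $\lambda\equiv1$ all three hold with some positive constant. In (T3), the $f$ term has a nonnegative mean by incentive compatibility, and the $q$ term has a positive mean by Assumption \ref{a:dist}. The claim follows by continuity, since there are finitely many inequalities.

\head{Step 2. The mechanism.}
The mechanism has parameters $\beta,\eta\in(0,1)$, an integer $K$, and an odd integer $J$. Let $\gamma=K^{-3/4}$.

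Each bit of a report is produced by a {\it ballot}. In a ballot an agent casts $J$ votes, one after another, each for $0$ or for $1$. If $j$ votes are for $1$, then chance records the bit $1$ with probability
\[
\psi(j)=(1-\eta)\mathbf 1\{j>J/2\}+\eta j/J,
\]
and records $0$ otherwise. Note that $\psi$ is strictly increasing, $\psi(0)=0$, and $\psi(J-j)=1-\psi(j)$. Branches of probability zero are deleted.

The stages of the mechanism are
\[
\text{Poll }0,\ \ \text{Interview }1,\ \ \text{Poll }1,\ \ \dots,\ \ \text{Interview }n,\ \ \text{Poll }n.
\]
In a poll, each agent in turn produces one report. In Interview $i$ only agent $i$ moves. She produces one report in each of at most $K$ rounds. Let $\omega\in\Theta_{-i}$ be the decoded reports of the others in Poll $i-1$. After the $t$-th ballot of the interview, chance independently draws a signal $\sigma_t\in\{-1,1\}$ with probability $(1+\gamma\sigma_t\zeta_i(\omega))/2$. Define
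\[
L_t(\omega')=\prod_{t'\le t}\big(1+\gamma\sigma_{t'}\zeta_i(\omega')\big),\qquad\omega'\in\Theta_{-i}.
\]
The interview {\it stops early} at the end of a round $k<K$ if at that time $|L_t(\omega')-1|>\rho$ for some $\omega'$. For rounds that are not held, the report is set to $(0,\dots,0)$. Each agent observes only her own votes, recorded bits, and signals. We call her recorded bits and signals so far her {\it record}.

Let $\hat\theta$ be the decoded reports in Poll $n$. A bit recorded in Interview $i$ is {\it false} if it differs from the corresponding bit of $a_i(\hat\theta_i)$. Rounds that are not held contain no false bits. Agent $i$'s score $z_i$ is as follows.

If $\hat\theta_i$ is Bayesian, consider the first round in which some agent $j$ with a Bayesian $\hat\theta_j$ has a false bit. Then $z_i=-1$ if such a round exists and $i$ has a false bit in it. Otherwise $z_i=0$.

If $\hat\theta_i$ is ambiguous, let $F$ be the number of her false bits. Let $\sigma^*$ be the signal that followed the last of them, with $\sigma^*=0$ if $F=0$. Let $L$ be the function $L_t$ at the end of her interview, and let $\xi_L$ be as in (T2) for type $\hat\theta_i$. Then
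\begin{equation}\label{e:score}
z_i=\frac\kappa4\,\xi_L(\hat\theta_{-i})\Big((-1)^F-\frac\kappa2\sigma^*\Big).
\end{equation}
Our choice of $K$ below ensures that $L$ is a tilt. Hence $|\xi_L|\le2/\kappa$ and $|z_i|\le1$.

The outcome is determined as follows. With probability $\alpha$ it is $q(r)$, where $r$ is the profile of reports in a uniformly drawn poll. With probability $\beta$ it is the prize \eqref{e:prize} of a uniformly drawn agent $i$, at $\hat\theta$ and with score $z_i$. With probability $1-\alpha-\beta$ it is $g(r)$, where $r$ is the profile of interview reports in a uniformly drawn round.

\head{Step 3. Parameters and beliefs.}
Imagine that all $KM$ signals of an interview are drawn at its start. Let $P_\omega$ be their distribution, and let $Q$ be the uniform distribution. Then $L_{KM}(\omega)$ is the density of $P_\omega$ with respect to $Q$. Under $Q$, each $L_t(\omega)$ is a martingale with mean one, and
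\[
\E_Q\big(L_{KM}(\omega)-1\big)^2\le v:=e^{KM\gamma^2}-1.
\]
So $\|P_\omega-Q\|\le\sqrt v/2$. By Doob's maximal inequality, an early stop has probability at most $|\Theta|v/\rho^2$ under $Q$. Let $\tau=\sqrt v+|\Theta|v/\rho^2$. Then, for all $\omega$ and $\omega'$,
\begin{equation}\label{e:tau}
\|P_\omega-P_{\omega'}\|\le\tau\quad\text{and}\quad P_\omega(\text{early stop})\le\tau.
\end{equation}

Let $\mu_0=\alpha\kappa/(n(n+1)M)$ and $\beta=\mu_0/8$. As $K\to\infty$ we have $\gamma\to0$, $\tau\to0$, and $K\gamma\to\infty$. Fix $K$ so large that
\begin{equation}\label{e:K}
\gamma\le\frac12,\qquad\tau\le\frac{\mu_0}8,\qquad\frac{\beta w}n\cdot\frac{\kappa^3\gamma}8\ge\frac3K,
\end{equation}
and that $(1-\rho)(1-\gamma)^M\ge1-2\rho$ and $(1+\rho)(1+\gamma)^M\le1+2\rho$. The last two conditions imply that $L_t$ is a tilt throughout each interview.

Let $\mu=\min\{\mu_0/4,1/(2K)\}$. Given $\eta$, let $J$ be an odd integer with $J\ge4/(\eta\mu^2)$. It remains to choose $\eta$. Below, $o(1)$ denotes terms that vanish as $\eta\to0$, uniformly over strategies, records, and priors. The number of ballots does not depend on $\eta$. We take $\eta$ small enough for the finitely many estimates that involve such terms.

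Every sequence of signals has positive probability, whatever the others do. So consistency determines all beliefs. An agent's votes affect the rest of the game only through her recorded bits. Hence her belief is obtained by fixing her bits at their recorded values and conditioning on her signals, and it does not depend on her votes. Given everything that happened before her interview, her first $t$ signals have probability $2^{-t}L_t(\omega)$. This has two consequences. Her belief about $\theta_{-i}$ is always $\pi^\lambda$, for a tilt $\lambda$ that is common to all her priors. And, since $\rho<\frac16$, conditioning on her signals at most doubles the probability of any event that precedes her interview.

\head{Step 4. Three lemmas.}
Fix a PCE. A vote or a bit is {\it right} if it agrees with the corresponding bit of $a_i(\theta_i)$ for the agent's true type, and {\it wrong} otherwise. A ballot of a type is {\it reliable} if, after every record, each of its votes is right with a probability that depends only on this record, and the right bit is recorded with probability at least $1-2\eta$.

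For a ballot and a record, let $D(\pi)$ be the expected payoff, under the belief derived from $\pi$, if the right bit is recorded, minus that if the wrong bit is recorded. If all later ballots of the type are reliable, then $D$ does not depend on any of her votes so far.

\begin{lemma}\label{l:ballot}
Consider a ballot of an ambiguous type whose later ballots are all reliable. If $m(D)\ge\mu$ after every record, then this ballot is reliable.
\end{lemma}
\begin{proof}
Let $D^+=\max_\pi D(\pi)>0$ and $D^-=\max\{0,-\min_\pi D(\pi)\}$. With mixed actions let $p=D^+/(D^++D^-)$, and with pure actions let $p=1$. Since $m(D)\ge\mu$ and $|D|\le1$, we have $p\ge\frac12+\frac\mu4$.

We show by backward induction that each vote is right with probability $p$, regardless of earlier votes. Suppose that this holds for the later votes of the ballot. As $\psi$ is strictly increasing, a right vote now raises the probability of the right bit by some $\nu>0$, which is the same under all priors. So voting right with probability $p'$ has maximum loss
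\[
\nu\max\{(1-p')D^+,\ p'D^-\}.
\]
With mixed actions the unique minimizer is $p'=p$. With pure actions it is $p'=1$, because $D^+>D^-$.

By Chebyshev's inequality, the majority is wrong with probability at most $4/(J\mu^2)\le\eta$. If the majority is right, the wrong bit is recorded with probability at most $\eta$.
\end{proof}

\begin{lemma}\label{l:poll}
Consider a ballot of any type in a poll. Suppose that her later bits are set as a function of her signals, by a rule that does not depend on the current bit. Then $m(D)\ge\mu_0/2$.
\end{lemma}
\begin{proof}
With probability $\alpha/(n(n+1)M)$ the outcome is the lottery indicated by the current bit. Let $D'$ be the resulting part of $D$. By (T1), $m(D')\ge\mu_0$. Apart from this, a bit in Poll $n$ affects only the prizes, which are used with probability $\beta$. A bit in an earlier poll affects only the distribution of the signals in the next interview, by at most $\tau$ according to \eqref{e:tau}. So $|D-D'|\le\beta+\tau\le\mu_0/4$, and the claim follows.
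\end{proof}

\begin{lemma}\label{l:interview}
Consider a ballot of an ambiguous type of agent $i$ in her interview. Suppose that her later ballots are reliable, and that so are the ballots of all types of the other agents in Polls $i-1$ and $n$. Then $m(D)\ge1/K-o(1)$.
\end{lemma}
\begin{proof}
Replace her later ballots by right bits. This changes $D$ by $o(1)$. Now $\hat\theta_i=\theta_i$. The current bit does not affect the play of others, since interview bits are not used to generate signals. It does not affect their scores, since $\hat\theta_i$ is ambiguous. So it affects only her own score and the lottery $g$ in one round. The second effect is at most $1/K$.

In each state, $\omega=\hat\theta_{-i}=\theta_{-i}$ holds with probability $1-o(1)$. Each sequence of signals has probability at least $4^{-KM}$. So, at the cost of a further $o(1)$, we may compute the effect on her score in the model where $\theta_{-i}$ is drawn from $\pi$, the signals are drawn from $P_{\theta_{-i}}$, and $\hat\theta_{-i}=\theta_{-i}$.

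Let the current ballot be the $t$-th of the interview, and let $\E_\pi$ be the expectation in this model given $\sigma_1,\dots,\sigma_{t-1}$. Let $F$ and $\sigma^*$ refer to the first $t-1$ bits. A right bit leaves them unchanged. A wrong bit replaces them by $F+1$ and $\sigma_t$. By \eqref{e:score}, the score after a right bit minus that after a wrong bit is $\frac\kappa4\xi_L(\theta_{-i})Y$, where
\[
Y=2(-1)^F+\frac\kappa2(\sigma_t-\sigma^*).
\]
Writing $H(\pi)=\E_\pi[\xi_L(\theta_{-i})Y]$, we have shown that
\begin{equation}\label{e:DH}
\Big|D(\pi)-\frac{\beta w}n\cdot\frac\kappa4H(\pi)\Big|\le\frac1K+o(1).
\end{equation}

Given all signals of the interview, $Y$ is known and the posterior is $\pi^L$. So (T2) yields
\[
H(\pi^+)=\E_{\pi^+}Y,\qquad H(\pi^-)=-\E_{\pi^-}Y,
\]
and $|H(\pi)|\le(1-\kappa)(2+\kappa)<2-\kappa$ for every other prior. Since $|Y-2(-1)^F|\le\kappa$, one of $H(\pi^+)$ and $H(\pi^-)$ is at least $2-\kappa$ and the other is at most $-(2-\kappa)$. Hence these are the maximum and the minimum of $H$. The terms $(-1)^F$ and $\sigma^*$ are already known, so they cancel in the sum, and
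\[
m(H)=\frac\kappa2\big(\E_{\pi^+}\sigma_t-\E_{\pi^-}\sigma_t\big)=\frac{\kappa\gamma}2\big(\E_{\pi^+}\zeta_i-\E_{\pi^-}\zeta_i\big)\ge\frac{\kappa^2\gamma}2.
\]
The inequality is (T2) for the tilt $L_{t-1}$. By \eqref{e:K} and \eqref{e:DH}, we obtain $m(D)\ge3/K-2/K-o(1)$.
\end{proof}

\head{Step 5. Bayesian types in polls.}
A Bayesian type best responds at each information set, and all her beliefs follow Bayes' rule. By backward induction, her strategy is optimal from each information set. Her optimal value after a ballot depends only on her record. Since she can produce any bit by voting unanimously, this value is attained by a rule that sets her later bits as a function of her signals.

Consider a ballot in a poll, and apply Lemma \ref{l:poll} to a rule that is optimal after the wrong bit. It follows that the optimal value is strictly higher after the right bit. As $\psi$ is strictly increasing, backward induction within the ballot shows that every vote is right. So Bayesian types record right bits in all polls, after every record. In particular, these ballots are reliable.

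\head{Step 6. Ambiguous types.}
Consider a ballot of an ambiguous type in a poll, and suppose that her later ballots are reliable. Replacing them by right bits changes $D$ by $o(1)$. So Lemma \ref{l:poll} gives $m(D)\ge\mu_0/2-o(1)\ge\mu$, and the ballot is reliable by Lemma \ref{l:ballot}. This argument assumes nothing about the other agents. Working backwards, and using Step 5, we find that the ballots of all types of each agent $j$ in Polls $j,\dots,n$ are reliable.

We now show, for $i=n,n-1,\dots,1$ in turn, that all ballots of the ambiguous types of agent $i$ are reliable. Consider the ballots of another agent $j$ in Polls $i-1$ and $n$. If $j<i$, they are reliable by the previous paragraph. If $j>i$, they are reliable by the induction hypothesis and Step 5. So Lemmas \ref{l:interview} and \ref{l:ballot} apply to each ballot of Interview $i$, from the last to the first. The previous paragraph then applies to her ballots in Polls $i-1,\dots,0$. This completes the induction.

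\head{Step 7. Bayesian types in interviews.}
This step adapts the argument of \citet{AMb}. Suppose that some Bayesian type records a wrong bit in her interview with positive probability. Let $k$ be the first round in which this happens for any such type, and let $\theta_i$ be a type that does so in round $k$. Since all sequences of signals are possible in every state, this event has positive probability under her prior.

Consider the following deviation. She privately simulates her equilibrium strategy, including the ballots of round $k$, and follows the simulation, except that in round $k$ she actually casts only right votes. Her reports in all polls remain right, so the play of the others is unchanged. The deviation matters only if her simulated report $r_i$ in round $k$ differs from $a_i(\theta_i)$. Condition on any complete simulated record with this property.

Let $E$ be the event that all other agents with ambiguous types record only right bits. Let $S$ be the event that some other interview stops early. By Steps 3 and 6, the conditional probability of $E$ is $1-o(1)$, and that of $S$ is at most $2n\tau\le\kappa/4$.

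On $E$ we have $\hat\theta=\theta$, and no Bayesian type has a false bit before round $k$. So without the deviation her score is $-1$. The deviation weakly raises her score, weakly lowers the scores of the other Bayesian types, and leaves the remaining scores unchanged. By Assumption \ref{a:reward}, she weakly gains from these changes. If another Bayesian type has a false bit in round $k$, then her score rises to $0$, and she gains $\beta w/n\ge2/K$ by \eqref{e:K}.

Let $W=(1-\alpha-\beta)/K$ be the weight of one round, and let $G$ be as in (T3). On $E\setminus S$ her total gain is at least $WG(\theta_{-i})$. Indeed, either the reports of all others in round $k$ are right, or she gains at least $2/K-W\ge W$. On $E\cap S$ her gain is at least $-W\ge W(G(\theta_{-i})-2)$. So, by (T3), her conditional expected gain is at least
\[
W(\kappa-4n\tau)-o(1)\ge W\kappa/2-o(1)>0.
\]
This contradicts the optimality of her strategy. Hence Bayesian types record only right bits.

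\head{Step 8. Outcome and existence.}
By Steps 5--7 and \eqref{e:tau}, in every state the probability that all bits are right and no interview stops early is at least $1-n\tau-o(1)$. In this event the outcome is drawn from $f(\theta)$ with probability at least $(1-\alpha-\beta)(1-\alpha)$. So the distance from $f(\theta)$ is at most
\[
2\alpha+\beta+n\tau+o(1)\le4\alpha+o(1)<\eps.
\]

It remains to show that a PCE exists. Consider mixed actions. By Step 3, beliefs are continuous functions of the strategy profile. So each maximum loss is continuous in the profile and the action, and it is convex in the action. Kakutani's theorem, applied to the best-compromise correspondences of all information sets, yields a PCE.

Now consider pure actions. Let ambiguous types always vote right. Let each Bayesian type use a pure strategy that is optimal from each information set against opponents who record only right bits. The arguments of Steps 5 and 7 show that, when following this strategy, she records only right bits. So each type indeed faces such opponents. Lemmas \ref{l:poll} and \ref{l:interview} then give $m(D)>0$ in each ballot of an ambiguous type. As in the proof of Lemma \ref{l:ballot}, her right votes are best compromises.
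\qed

\subsection{Proof of Proposition \ref{p:short}}\label{s:ps}
Let $U_t$ be the expected payoff of type $\theta_i$ under $\pi$ if she follows the strategy of $\theta_i'$ at her first $t$ moves and her own strategy afterwards. We need to bound $U_T-U_0$. Let $\Phi_t$ be the set of information sets at which she makes her $t$-th move. Let $P_\pi(\phi)$ be the probability of reaching $\phi$ under $\pi$ when she imitates $\theta_i'$. By consistency,
\[
U_t-U_{t-1}\le\sum_{\phi\in\Phi_t}P_\pi(\phi)\,l(s_\phi|\phi).
\]
Take a pure action that is optimal under $b_\phi(\pi)$. Payoff differences lie in $[-1,1]$, so its loss under $b_\phi(\pi')$ is at most $2\|b_\phi(\pi)-b_\phi(\pi')\|$. As $s_\phi$ is a best compromise,
\[
l(s_\phi|\phi)\le2\sum_{\pi'\in\Pi_i(\theta_i)}\|b_\phi(\pi)-b_\phi(\pi')\|.
\]
Fix $\pi'$, and let $\nu_\phi=P_\pi(\phi)b_\phi(\pi)$ and $\nu'_\phi=P_{\pi'}(\phi)b_\phi(\pi')$. Writing $|\cdot|_1$ for the $\ell^1$ norm, we have
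\[
P_\pi(\phi)\,|b_\phi(\pi)-b_\phi(\pi')|_1\le|\nu_\phi-\nu'_\phi|_1+|P_\pi(\phi)-P_{\pi'}(\phi)|\le2|\nu_\phi-\nu'_\phi|_1.
\]
At most one element of $\Phi_t$ is reached in any play, and the distribution of play given the state does not depend on the prior. Hence $\sum_{\phi\in\Phi_t}|\nu_\phi-\nu'_\phi|_1\le|\pi-\pi'|_1$. It follows that $U_t-U_{t-1}\le4\sum_{\pi'}\|\pi-\pi'\|$. Summing over $t$ completes the proof.
\qed

\subsection{Proof of Proposition \ref{p:exact}}\label{s:pe}
For each type choose $\xi:\Theta_{-i}\to\mathbb R$ whose highest and lowest means over her priors are $1$ and $-1$. Choose $C>0$ such that $C(\frac12+|\xi|)\le1$ for all these functions. Let $\Delta>0$ be a lower bound on the amount by which any type prefers her own $q_i$ to that of another type. Choose $\alpha,\beta>0$ such that $\beta<\alpha\Delta/n$ and $\alpha+\beta$ is smaller than all probabilities assigned by $f$. Choose $K>4n/(\beta wC)$.

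Let $q(\theta)$ be the average of the lotteries $q_i(\theta_i)$. Let $x^0(\theta)$ be the average of the agents' prizes at $\theta$ with score zero. Then
\[
g(\theta)=\frac{f(\theta)-\alpha q(\theta)-\beta x^0(\theta)}{1-\alpha-\beta}
\]
is a lottery.

Agents make statements and final reports $\hat\theta$ as in Section \ref{s:parity}. A statement of agent $i$ counts as a lie if its type differs from $\hat\theta_i$. Her score is $C$ times the bet, where $\xi$ is that of type $\hat\theta_i$ and is evaluated at $\hat\theta_{-i}$. With probability $\alpha$ the outcome is $q(\hat\theta)$. With probability $\beta$ it is the prize at $\hat\theta$ of a uniformly drawn agent. Otherwise it is $g$, evaluated at the types stated in a uniformly drawn round.

An agent learns nothing about the others, so her beliefs about $\theta_{-i}$ are always her priors. A false final report loses at least $\alpha\Delta/n$ and gains at most $\beta$. So the final report is truthful after every history.

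Consider a statement, and suppose that all her later statements are truthful after every history. The signs attached to truthful statements do not affect payoffs. If only the bet mattered, the maximum losses would be those in the table in Section \ref{s:parity}, multiplied by $\beta wC/n$. The only other effect of the statement is on $g$ in one round. Whatever the others do, this changes each maximum loss by at most $1/K$. Since $2/K<\beta wC/(2n)$, the best compromises are exactly the truthful statements.

By backward induction, a profile is a PCE if and only if all statements and final reports are truthful after every history. All scores are then zero, and the outcome is $f(\theta)$.
\qed

\subsection{Proof of Corollary \ref{c:all}}\label{s:pa}
In both cases no agent is indifferent between all alternatives in any state, so Assumption \ref{a:reward} holds. We verify Assumption \ref{a:dist}, without using that types are ambiguous.

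(i) Two types with different nonconstant preferences strictly disagree about some pair of lotteries. Take one such pair for each two types of the agent, and perturb these pairs so that none of her types is indifferent. If she has only one type, take any pair about which it is not indifferent.

(ii) Fix a two-dimensional subspace $V$ of $\{y\in\mathbb R^X:\sum_xy(x)=0\}$. Each element of $V$ is a positive multiple of a difference of two lotteries. For $y\in V$ let
\[
D_y(\pi)=\sum_{\theta_{-i},\,x}\pi(\theta_{-i})\,y(x)\,u_i(x,\theta).
\]
Each type $\theta_i$ has finitely many linear functions $y\mapsto D_y(\pi)+D_y(\pi')$, where $\pi,\pi'\in\Pi_i(\theta_i)$. Different types involve different coordinates of $u_i$. So, outside a closed null set of payoffs, all these functions are nonzero, and those of different types have different kernels.

For each type, $y\mapsto m(D_y)$ is continuous and odd, and at each $y$ it equals one of her linear functions. So on the unit circle of $V$ it has finitely many zeros and changes sign at one of them. Near this zero, the corresponding function of any other type has a constant sign. Hence for any two types there is an open set of $y$ on which their signs are opposite. Choosing one such $y$ for each two types, and avoiding all kernels, gives the required questions. If the agent has only one type, any $y$ outside the kernels will do.
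\qed

\end{document}
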